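# Convexity on every symplectic leaf of a compact generalized complex manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact connected Lie group act on a compact connected twisted generalized complex manifold. We assume only that the action is Hamiltonian for the underlying real Poisson structure. We prove that on every symplectic leaf, compact or not, the moment map has connected fibres and a convex moment polytope, and that all these polytopes are translates of one another. The translation is a smooth Casimir function. After subtracting it and applying a $B$-field transform, the action is Hamiltonian in the sense of Lin and Tolman. For compact manifolds, this weakens the hypotheses and strengthens the conclusions of Nitta's convexity theorems.

## 1. Introduction

Manifolds are smooth and without boundary. Throughout, $G$ is a compact connected Lie group, $\mathfrak t_+^*\subset\mathfrak g^*$ is a closed Weyl chamber, and $\mathfrak z^*=(\mathfrak g^*)^G$ is the dual of the centre of $\mathfrak g$.

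Let $(M^{2n},\mathcal J)$ be an $H$-twisted generalized complex manifold. For a real function $f$, write
$$-\mathcal J\,df=X_f+\alpha_f\in\Gamma(TM\oplus T^*M).$$
Then $X_f=\pi^\sharp df$ for a real Poisson structure $\pi$ [AB, Gu]. A function $f$ is a *Casimir* if $X_f=0$. The symplectic leaf through $x$ has dimension $2n-2\operatorname{type}_x\mathcal J$. Even on a compact manifold, the leaves can be noncompact, dense, or of varying dimension. We always give a leaf its own manifold topology.

A *Poisson moment map* for a $G$-action is a smooth equivariant map $\mu:M\to\mathfrak g^*$ with $\xi_M=X_{\mu^\xi}$ for all $\xi\in\mathfrak g$. By averaging, one exists as soon as every $\xi_M$ is a Hamiltonian vector field. It is a *generalized moment map* in the sense of Lin and Tolman [LT] if in addition
$$G\text{ preserves }\mathcal J\text{ and }H,\qquad i_{\xi_M}H=d\alpha_{\mu^\xi}\quad\text{for all }\xi\in\mathfrak g.\tag{LT}$$

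### Previously known results

The symplectic convexity theorems are due to Atiyah [At], Guillemin–Sternberg [GS] and Kirwan [Ki].

Nitta [N1] proved that a generalized moment map for a torus action on a compact connected $M$ has connected fibres, and that its image is the convex hull of the images of the fixed points. The strongest extension I know is also his [N2, Theorem B]. For any $G$, the set $\mu(M)\cap\mathfrak t^*_+$ is a convex polytope and the fibres of $\mu$ are connected. That theorem also covers orbifolds, and proper moment maps under a nondegeneracy hypothesis.

Baird and Lin developed the Morse theory of generalized moment maps [BL1]. They also proved the bound $\dim T\le n-2$ for effective torus actions when $[H]\neq0$ [BL2]. For convexity in the neighbouring presymplectic and cosymplectic settings, see [LS, MN].

All these generalized complex results assume (LT). Nitta discusses the fibrewise picture for families of symplectic manifolds in [N2], but his theorems concern the image and the fibres on $M$ as a whole.

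### New results

**Theorem 1.** *Let $(M,\mathcal J)$ be a compact connected $H$-twisted generalized complex manifold, and let $G$ act with a Poisson moment map $\mu$. Condition* (LT) *is not assumed. Then there are a smooth map $c:M\to\mathfrak z^*$ whose components are Casimirs, and a convex polytope $\Delta\subset\mathfrak t_+^*$, such that the following hold with $\nu=\mu-c$.*

*(a) For every symplectic leaf $S$,*
$$\mu(S)\cap\mathfrak t_+^*=\Delta+c(S).$$
*In particular, $\nu(S)=\nu(M)$.*

*(b) For every leaf $S$, the fibres of $\mu|_S$ are connected. So are the fibres of $\nu$ on $M$.*

*(c) For some $B\in\Omega^2(M)$, the map $\nu$ is a generalized moment map for the $(H-dB)$-twisted structure $e^B\mathcal Je^{-B}$.*

*Property (a) determines $c$ up to a constant. If $\mu$ satisfies* (LT)*, one can take $c=0$.*

Even under Nitta's hypotheses this gives more than was known: each single leaf fills out the whole polytope, and meets each fibre in a connected set. That part follows from a theorem about Poisson manifolds. Call a Poisson moment map $\nu$ *nondegenerate* if $\xi_M(x)=0$ implies $(d\nu^\xi)_x=0$.

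**Theorem 2.** *Let $G$ act on a connected Poisson manifold $M$ with a proper nondegenerate Poisson moment map $\nu$. Then $\nu(M)\cap\mathfrak t^*_+$ is closed, convex and locally polyhedral, and $\nu$ has connected fibres. For every leaf $S$ and every $a\in\nu(M)$, the set $S\cap\nu^{-1}(a)$ is nonempty and connected in $S$.*

**Corollary 3.** *In Theorem 1, let $G=T$ be a torus acting effectively. Then $\Delta$ is the convex hull of $\nu(S^T)$ for every leaf $S$, and*
$$\dim T+\max_x\operatorname{type}_x\mathcal J\le n.$$
*If $\dim T+\min_x\operatorname{type}_x\mathcal J=n$, then the leaves are the fibres of a smooth fibre bundle over a compact complex manifold, and each leaf is the symplectic toric manifold with polytope $\Delta$.*

The bound is attained by products of symplectic toric manifolds with compact complex manifolds. It involves the maximal type, not the generic one. For example, a single point of complex type rules out all nontrivial circle actions with a Poisson moment map.

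### Sharpness

Let $\Sigma$ be an elliptic curve, with complex structure $I$.

1. *The correction $c$ is needed.* Take the product of symplectic $\mathbb{CP}^2$ with $\Sigma$. Add to the toric moment map a map $\Sigma\to\mathbb R^2$ whose image is a large circle. The result is a Poisson moment map with nonconvex image.
2. *Integrability is needed.* On $S^2\times\Sigma$ take the generalized almost complex structure $\mathcal J_{\lambda\omega}\oplus\mathcal J_I$, where $\lambda>0$ is a nonconstant function on $\Sigma$. Its bivector is Poisson, and rotation has moment map $\lambda\cdot(\text{height})$. The images of the leaves are intervals of different lengths.
3. *Compactness is needed.* Let a circle in $SU(2)$ act on the holomorphic Poisson manifold $\mathfrak{sl}_2(\mathbb C)^*$. The leaf $\{0\}$ has a one-point moment image, and the other leaves do not.

### Method

A periodic Hamiltonian flow lifts to $TM\oplus T^*M$, but the lift closes up only modulo a $B$-field $b$. In Section 3 we cancel $b$ by a Casimir. We construct the Casimir near the leafwise minima of the Hamiltonian and continue it through the sublevel sets. The difficult points are the fixed points at which the circle rotates directions transverse to the leaf. Morse theory on the leaf does not help there, and we use Levi's extension theorem instead.

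Section 4 deduces Theorem 1(c). Section 5 proves Theorem 2 by a covering space argument, and Section 6 completes the proofs.

## 2. Preliminaries

### Results used

Symplectic leaves are initial submanifolds: a smooth map into $M$ with values in a leaf is smooth as a map to that leaf. A *leafwise path* is a piecewise smooth path in a leaf. A locally defined Casimir is constant along leafwise paths in its domain.

Besides textbook facts, we use the following five results.

**(R1) Local structure** (Abouzaid–Boyarchenko [AB], Bailey [Ba]). Each point of a generalized complex manifold is the centre of a chart $U'\times U''\subset\mathbb R^{2k}\times\mathbb C^m$, a product of balls, in which a $B$-field transform of $\mathcal J$ equals
$$\mathcal J_\omega\oplus\begin{pmatrix}-I&\operatorname{Im}\sigma\\0&I^*\end{pmatrix}.$$
Here $\omega$ is symplectic, $I$ is the standard complex structure, and $\sigma$ is a holomorphic Poisson structure with $\sigma(0)=0$. We call this a *Bailey chart*.

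**(R2) Levi's extension theorem** (see [Ra, Chapter II]). Let $\rho$ be a smooth real function on a neighbourhood $\Omega$ of $0\in\mathbb C^m$, with $\rho(0)=0$ and $d\rho_0\ne0$. Suppose that some real tangent vector $v$ satisfies
$$d\rho_0(v)=d\rho_0(Iv)=0,\qquad \operatorname{Hess}_0\rho(v,v)+\operatorname{Hess}_0\rho(Iv,Iv)<0.$$
Then there is a ball $V\subset\Omega$ about $0$ such that each holomorphic function on $\{\rho<0\}$ agrees on $V\cap\{\rho<0\}$ with a holomorphic function on $V$.

**(R3) Nondegeneracy** (Nitta [N1, N2]; see [BL1, Proposition 1.1]). A generalized moment map for a torus action on a compact twisted generalized complex manifold is nondegenerate. The same follows for $G$, since every $\xi$ is tangent to a maximal torus.

**(R4) Local convexity** (Knop [Kn, Theorems 2.2 and 5.1], building on Sjamaar [Sj]). Let $Y$ be a symplectic $G$-manifold with moment map $\nu_Y$. Let $\psi_Y(y)$ be the point where $G\nu_Y(y)$ meets $\mathfrak t_+^*$. For each $y$ there is a convex polyhedral cone $C$ with vertex $\psi_Y(y)$ with the following property. The orbit $Gy$ has arbitrarily small invariant open neighbourhoods on which $\psi_Y$ has connected fibres and is an open map to $C$.

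**(R5) Local-to-global principle** (Hilgert–Neeb–Plank [HNP, Theorem 3.10]). Let $\psi$ be a proper continuous map from a connected, locally connected, locally compact Hausdorff space to $\mathbb R^k$. Suppose that for each point $x$ there is a convex polyhedral cone $C_x$ with vertex $\psi(x)$, and that $x$ has arbitrarily small open neighbourhoods on which $\psi$ has connected fibres and is an open map to $C_x$. Then the image of $\psi$ is closed, convex and locally polyhedral, the fibres are connected, and $\psi$ is open onto its image.

### Lifting Hamiltonian flows

The material here is standard [Gu, Hu]. On $E=TM\oplus T^*M$ we use the pairing and Dorfman bracket
$$\langle X+\eta,Y+\zeta\rangle=\tfrac12\big(\eta(Y)+\zeta(X)\big),$$
$$[X+\eta,Y+\zeta]=[X,Y]+L_X\zeta-i_Yd\eta+i_Yi_XH.$$
We regard a 2-form $B$ as the endomorphism $Y+\zeta\mapsto i_YB$ of $E$. Then $e^B=1+B$ carries the $H$-twisted bracket to the $(H-dB)$-twisted one.

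Put
$$\kappa_f=i_{X_f}H-d\alpha_f,\qquad D_f=[-\mathcal Jdf,\,\cdot\,]=L_{X_f}+\kappa_f.$$
The operator $D_f$ is a derivation of the pairing. It also commutes with $\mathcal J$. Indeed, $[df,\cdot]=0$, and $-\mathcal Jdf-i\,df$ is a section of the involutive $i$-eigenbundle. So the real operator $D_f$ preserves the sections of both eigenbundles.

Since $D_f(dh)=d(X_fh)$, the Jacobi identity gives
$$[D_f,D_h]=D_{X_fh}.\tag{1}$$

If $X_f$ is complete, with flow $\phi_t$, define operators on sections of $E$ by
$$\Psi^f_t=e^{B_t}\phi_t^*,\qquad B_t=\int_0^t\phi_s^*\kappa_f\,ds.\tag{2}$$
They satisfy $\frac d{dt}\Psi_t^f=\Psi_t^fD_f$ and $\Psi_0^f=1$, so they commute with $\mathcal J$. On 1-forms they act by pullback.

If a 2-form $b$ commutes with $\mathcal J$, then $b\mathcal J\eta=\mathcal Jb\eta=0$ for every covector $\eta$. Hence
$$i_Yb=0\quad\text{for every vector }Y\text{ tangent to a leaf}.\tag{3}$$
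This applies in particular to the closed form $\kappa_c=-d\alpha_c$ of a local Casimir $c$, because $D_c=\kappa_c$.

## 3. Periodic Hamiltonian flows

In this section $M$ is compact, and $f$ is a smooth function such that the flow $\phi_t$ of $X=X_f$ satisfies $\phi_1=\mathrm{id}$.

**Theorem 4.** *There is a smooth Casimir $c$ on $M$ with $\Psi_1^{f-c}=1$.*

Put $b=\int_0^1\phi_t^*\kappa_f\,dt$, so that $\Psi_1^f=1+b$. Then $b$ commutes with $\mathcal J$. It is closed, since $d\kappa_f=L_XH$ and $\phi_1^*H=H$. By (3), it is therefore invariant under all Hamiltonian flows.

Call a smooth real function $c$ on an open set a *potential* if
$$X_c=0\quad\text{and}\quad\kappa_c=b.$$
If $c$ is a potential on all of $M$, then (2) gives $\Psi_1^{f-c}=e^{b-b}=1$. So it suffices to construct a global potential.

### 3.1 Local properties of potentials

**Lemma 5.**

*(i) If $c$ is a potential and $\theta$ is the time-$t$ map of a Hamiltonian flow, then $c\circ\theta$ is a potential.*

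*(ii) In a Bailey chart with coordinates $(y,z)$, there is a smooth real function $u(z)$ with the following properties. A local Casimir $c$ is a potential if and only if $c-u$ is locally a pluriharmonic function of $z$ alone. For every pluriharmonic $h(z)$, the vector field $X_{u+h}$ is real analytic.*

*(iii) Two potentials on a connected open set that have the same germ at one point are equal.*

*Proof.* (i) The lift (2) of $\theta$ commutes with $\mathcal J$ and acts on 1-forms by pullback. Hence $-\mathcal Jd(\theta^*c)=\theta^*\alpha_c$. So $\theta^*c$ is a Casimir and $\kappa_{\theta^*c}=\theta^*b=b$.

(ii) A $B$-field transform does not change $\pi$, the restriction of $\mathcal J$ to $\ker\pi^\sharp$, or the fact that $b$ commutes with $\mathcal J$. We may therefore compute in the model (R1).

A Casimir $c$ is locally independent of $y$, and $\kappa_c=dI^*dc=-2i\partial\bar\partial c$. By (3), the closed form $b$ is pulled back from $U''$. Commutation with $\mathcal J$ gives $b(I\cdot,\cdot)=-b(\cdot,I\cdot)$, so $b$ has type $(1,1)$. Thus $b=-2i\partial\bar\partial u$ for a real function $u$ on $U''$. This proves the first claim.

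By (3) again, $\sum_k\sigma^{jk}\,\partial^2u/\partial z_k\partial\bar z_l=0$ for all $j,l$. So the functions $\sum_k\sigma^{jk}\,\partial(u+h)/\partial z_k$ are holomorphic. Up to constant factors, they and their conjugates are the components of $X_{u+h}$.

(iii) By (ii), the difference of two potentials is real analytic in every Bailey chart. ∎

### 3.2 The fixed points

The zero set of $X$ is the fixed set of a circle action, so it is a finite disjoint union of compact connected submanifolds.

At a fixed point $p$, the operator $D_f$ induces a skew endomorphism $D$ of $E_p$ that commutes with $\mathcal J$. It preserves $T_p^*M$, where it acts as
$$A:dh_p\mapsto d(Xh)_p.$$
On $T_p^*M$ and on $E_p/T^*_pM=T_pM$, it generates the isotropy representations of the circle, up to sign. So it is semisimple on both. In particular,
$$T_p^*M=\ker A\oplus N_p^*,$$
where $N_p^*=\operatorname{im}A$ is the conormal space of the fixed set. The map $\pi_p^\sharp$ is circle-equivariant.

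Define a symmetric form on $E_p$ by $Q(e,e')=2\langle De,\mathcal Je'\rangle$. Its restriction $q$ to $T_p^*M$ is circle-invariant. Using $X_hf=-Xh$, we have
$$q(\eta,\eta')=-(A\eta)(\pi^\sharp\eta'),\qquad q(dh_p,dh_p)=(X_hX_hf)(p).\tag{4}$$
Let $P$ be the set of fixed points $p$ at which $q$ is positive definite on $N_p^*$.

**Lemma 6.** *The set $P$ is a union of components of the fixed set. At a fixed point $p\notin P$, at least one of the following holds:*

*(I) $q$ is negative definite on some 2-plane in $T_p^*M$;*

*(II) there is $\eta\in T_p^*M$ with $\pi^\sharp\eta=0$ and $A\eta\ne0$.*

*Proof.* Since $D$ is semisimple on $T_p^*M$ and on the quotient, its generalized kernel is $\ker D^2$. Hence $E_p=\ker D^2\oplus E'_p$, where $E_p'=\operatorname{im}D^2$ has dimension $2\dim N_p^*$. This decomposition is orthogonal and $\mathcal J$-invariant, and $D$ is invertible on $E_p'$. So along each fixed component, $E'$ is a vector bundle on which $Q$ is nondegenerate. The signature of $Q|_{E'}$ is therefore constant along the component.

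The form $Q$ is $\mathcal J$-invariant. For covectors $\eta,\eta'$ we have $Q(\eta,\mathcal J\eta')=-2\langle A\eta,\eta'\rangle=0$. If $p\in P$, then $N_p^*$ and $\mathcal JN_p^*$ are thus $Q$-orthogonal positive definite subspaces of $E'_p$, and they span it by dimension. It follows that $p\in P$ if and only if $Q$ is positive definite on $E_p'$. This proves the first claim.

Let $p\notin P$. Suppose $q$ takes a negative value on $N_p^*$. The sum of its negative eigenspaces, for an invariant inner product, is a nonzero real representation of the circle with no nonzero fixed vector. It has dimension at least two, which gives (I).

Otherwise $q|_{N_p^*}$ has a nonzero vector $\eta$ in its kernel. By (4), $\pi^\sharp\eta$ is annihilated by $AN_p^*=N_p^*$, so it is fixed by the circle. The circle average of $\eta$ is zero, so $\pi^\sharp\eta=0$. Since $A$ is injective on $N_p^*$, this gives (II). ∎

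**Lemma 7.** *Each $p\in P$ has arbitrarily small open neighbourhoods $U$ with a smooth retraction $r:U\to U\cap P$ such that:*

*(i) each $x\in U$ is joined to $r(x)$ by a leafwise path in $U$ along which $f\le f(x)$;*

*(ii) $f\circ r$ is a potential.*

*Proof.* By averaging, choose an equivariant linear map $N_p^*\to C^\infty(M)$, $w\mapsto h_w$, with $(dh_w)_p=w$. Let $\theta_w$ be the time-one map of $X_{h_w}$.

By (4), $\pi^\sharp$ maps $N_p^*$ isomorphically onto a complement of $T_pP$. So $(w,x')\mapsto\theta_w(x')$ is an equivariant diffeomorphism from $W\times P'$ onto a neighbourhood $U$ of $p$. Here $W$ is a small invariant ball in $N^*_p$, and $P'=U\cap P$ is a small neighbourhood of $p$ in $P$. Let $r$ be the projection to $P'$. Each fibre of $r$ lies in a leaf.

At a fixed point, $df$ vanishes on the tangent space of the leaf. So $w\mapsto f(\theta_wx')$ has a critical point at $0$. For $x'=p$ its Hessian there is $q$. After shrinking $W$ and $P'$, all these functions are convex on $W$. Radial paths then give (i).

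Put $c=f\circ r$. For each leaf $S$, the map $r$ sends $S\cap U$ into $S$, so $dr(T_xS)\subset T_{r(x)}S$. Since $df$ vanishes on the latter space, $c$ is a Casimir.

The function $f-c$ is circle-invariant and vanishes on $P'$. Its differential at a point of $P'$ therefore lies in $\ker A\cap N^*=0$. Hence $\alpha_f=\alpha_c$ at the points of $P'$. For the inclusion $\iota:P'\to U$ we get
$$\iota^*b=\iota^*\kappa_f=-d\,\iota^*\alpha_f=-d\,\iota^*\alpha_c=\iota^*\kappa_c.$$
The form $b-\kappa_c$ is closed. By (3), its contraction with any vector tangent to a fibre of $r$ vanishes. These fibres are connected, so $b-\kappa_c=r^*\iota^*(b-\kappa_c)=0$. ∎

### 3.3 Extension across a level set

Write $M_a=\{f<a\}$.

**Lemma 8.** *Let $p\in M\setminus P$ and $a=f(p)$. Then $p\in\overline{M_a}$. For every potential $c$ on $M_a$, there are a neighbourhood $U$ of $p$ and a potential on $U$ that equals $c$ on $U\cap M_a$.*

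*Proof.* By Lemma 6 there are three cases.

**Case 0: $X(p)\ne0$.** Choose $h$ with $(X_hf)(p)=-(Xh)(p)<0$, and let $\theta_t$ be the flow of $X_h$. Clearly $p\in\overline{M_a}$. Choose $\varepsilon>0$ and then $U$ so small that $\theta_\varepsilon(U)\subset M_a$, and that $f(\theta_tx)$ decreases for $x\in U$ and $0\le t\le\varepsilon$. Then $c\circ\theta_\varepsilon$ is the required potential.

**Case I.** Choose functions $h_1,h_2$ whose differentials at $p$ span a negative definite plane for $q$. For $w\in\mathbb R^2$, let $\theta_w$ be the time-one map of $X_{w_1h_1+w_2h_2}$, and put $F_x(w)=f(\theta_wx)$.

By (4), $F_p$ has a nondegenerate local maximum at $0$, so $p\in\overline{M_a}$. Choose $\varepsilon>0$ and then $U$ so that, for $x\in U$, the function $F_x$ is concave on $|w|\le\varepsilon$ and less than $a$ on $|w|=\varepsilon$. Fix $w_0$ with $|w_0|=\varepsilon$. Then $c\circ\theta_{w_0}$ is a potential on $U$.

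Let $x\in U\cap M_a$. By concavity, $F_x$ is nonincreasing along some radius of the disc. Follow that radius, and then follow the boundary circle to $w_0$. This gives a leafwise path in $M_a$ from $x$ to $\theta_{w_0}x$. Hence $c(\theta_{w_0}x)=c(x)$.

**Case II.** Choose $h$ with $dh_p=\eta$, so that $X_h(p)=0$. Put
$$g=Xh=-df(X_h),\qquad \zeta=dg_p=A\eta\ne0.$$
Then $g(p)=0$. Also $df_p\ne0$, since otherwise $g$ would vanish to second order at $p$. In particular, $p\in\overline{M_a}$.

*Step 1: enlarging the domain along the leaves.* Let $\theta_t$ be the flow of $X_h$. Taylor's formula gives
$$f(\theta_tx)=f(x)-t\,g(x)+t^2R(t,x),$$
where $R$ is smooth and $R(0,p)=\frac12(X_hX_hf)(p)=0$. Fix $\lambda>0$, to be chosen in Step 2, and put
$$\rho(x)=f(\theta_{\lambda g(x)}x)-a.$$
On $\{\rho<0\}$ define $c'(x)=c(\theta_{\lambda g(x)}x)$.

Near a point $x_1$ of its domain, $c'$ equals $c\circ\theta_{\lambda g(x_1)}$, because $c$ is locally constant along the flow. So $c'$ is a potential, by Lemma 5(i).

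For $x$ close to $p$ and $0\le s\le1$,
$$f(\theta_{s\lambda g(x)}x)=f(x)-s\lambda g(x)^2\big(1-s\lambda R(s\lambda g(x),x)\big)\le f(x).\tag{5}$$
Thus near $p$ we have $M_a\subset\{\rho<0\}$, and $c'=c$ on $M_a$. Formula (5) with $s=1$ also shows that $\rho$ has the same 2-jet at $p$ as $f-a-\lambda g^2$.

*Step 2: the enlarged domain has a negative Levi direction.* Take a Bailey chart centred at $p$, and put $Z=\{0\}\times U''$. The space $\ker\pi_p^\sharp$ is the real dual of the factor $\mathbb C^m$, and $\mathcal J$ acts on it as $I^*$. It contains $df_p$, because $X(p)=0$. It contains $\zeta=A\eta$, because $\pi^\sharp_p$ is equivariant.

We have $A\,df_p=d(Xf)_p=0$. Since $D$ commutes with $\mathcal J$, also $AI^*df_p=0$. On the other hand, $0\ne\zeta\in\operatorname{im}A$, and $\operatorname{im}A\cap\ker A=0$. So $\zeta$ is not in the span of $df_p$ and $I^*df_p$. Hence there is $v\in T_pZ$ with
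$$df_p(v)=df_p(Iv)=0,\qquad\zeta(v)\ne0.$$
In the chart,
$$d\rho_p=df_p,\qquad \operatorname{Hess}_p\rho=\operatorname{Hess}_pf-2\lambda\,\zeta\otimes\zeta.$$
The restriction of $df_p$ to $T_pZ$ is nonzero. So for large $\lambda$, the function $\rho|_Z$ satisfies the hypotheses of (R2). Fix such a $\lambda$.

*Step 3: extension.* Let $u$ be as in Lemma 5(ii). On $Z\cap\{\rho<0\}$, the form $\partial(c'-u)$ is closed and holomorphic. By (R2), there are a ball $V\subset U''$ about $0$ and a holomorphic 1-form on $V$ that agrees with it on $V\cap\{\rho<0\}$. This form is closed by the identity theorem, so it equals $d\Phi$ with $\Phi$ holomorphic. On $U'\times V$ put
$$\tilde c(y,z)=u(z)+2\operatorname{Re}\Phi(z).$$

Since $df_p\ne0$, there is a neighbourhood $U\subset U'\times V$ of $p$ such that $U\cap M_a$ is connected and $c'=c$ on $U\cap M_a$. Pick $x_0\in Z\cap U\cap M_a$, and adjust $\Phi$ by a constant so that $\tilde c(x_0)=c(x_0)$. Near $x_0$, both functions are independent of $y$ and have the same differential along $Z$. So they agree near $x_0$.

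The real analytic vector field $X_{\tilde c}$ thus vanishes on an open set, and hence on all of $U'\times V$. By Lemma 5(ii), $\tilde c$ is a potential. By Lemma 5(iii), it equals $c$ on $U\cap M_a$. ∎

### 3.4 Proof of Theorem 4

Call a potential *normalized* if it equals $f$ at every point of $P$ in its domain. By Lemma 7, each point of $P$ carries exactly one germ of a normalized potential, namely that of $f\circ r$.

Each $M_a$ carries at most one normalized potential. Indeed, by compactness, each component of $M_a$ contains a local minimum $p$ of $f$. Since $p\notin\overline{M_{f(p)}}$, Lemma 8 shows that $p\in P$. Now apply Lemma 5(iii).

Let $a$ be the supremum of the numbers $a'$ for which $M_{a'}$ carries a normalized potential. We have $a\ge\min f$, because $M_{\min f}$ is empty. Suppose that $a$ is finite. By uniqueness, the potentials on the smaller sublevel sets glue to a normalized potential $c$ on $M_a$.

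Each $p\in f^{-1}(a)$ has a neighbourhood $U_p$ with a normalized potential $c_p$ that equals $c$ on $U_p\cap M_a$:

- If $p\notin P$, use Lemma 8 and shrink $U_p$ so that it misses the closed set $P$.
- If $p\in P$, take $c_p=f\circ r$ from Lemma 7. For $x\in U_p\cap M_a$, the path from $x$ to $r(x)$ stays in $M_a$. So $c(x)=c(r(x))=f(r(x))$.

At a point $x\in U_p\cap U_{p'}\cap f^{-1}(a)$, the germs of $c_p$ and $c_{p'}$ agree. For $x\in P$ this follows from normalization. For $x\notin P$ it follows from $x\in\overline{M_a}$ and Lemma 5(iii).

So $c$ and the $c_p$ define a section of the sheaf of normalized potentials over the compact set $\{f\le a\}$. A section of a sheaf over a compact subset of a manifold extends to a neighbourhood. That neighbourhood contains $M_{a+\varepsilon}$ for some $\varepsilon>0$, which contradicts the definition of $a$. Hence $a=\infty$, and $M$ carries a potential. ∎

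## 4. Construction of $c$ and $B$

Assume the hypotheses of Theorem 1. Let $Z_0$ be the identity component of the centre of $G$. Let $G_1$ be the compact simply connected group with Lie algebra $[\mathfrak g,\mathfrak g]$. Choose a basis $\xi_1,\dots,\xi_l$ of the lattice $\ker(\exp:\mathfrak z\to Z_0)$.

Theorem 4, applied to $\mu^{\xi_j}$, gives a Casimir $c_j$. Define $c:M\to\mathfrak z^*$ by $c^{\xi_j}=c_j$. The $G$-orbits lie in leaves, so $c$ is $G$-invariant. Thus $\nu=\mu-c$ is a Poisson moment map for the same action.

Equivariance gives $\xi_M\nu^{\xi'}=-\nu^{[\xi,\xi']}$. By (1), the map $\xi\mapsto-D_{\nu^\xi}$ is a Lie algebra homomorphism. The corresponding linear vector fields on $E$ are complete, by (2). So they integrate to an action of the simply connected group $\mathfrak z\times G_1$ on $E$ by bundle automorphisms. This action covers the action on $M$, and $\exp(t\xi)$ acts on sections as $\Psi_{-t}^{\nu^\xi}$.

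By the choice of the $c_j$, the lattice acts trivially. The action therefore descends to the compact group $Z_0\times G_1$.

We now average the splitting, as in [BCG]. The action preserves the pairing and the subbundle $T^*M$. The isotropic complements of $T^*M$ are the bundles $e^{-B}TM$ with $B\in\Omega^2(M)$, and by (2) the group acts on $B$ by affine maps. Averaging gives an invariant complement $e^{-B}TM$.

Put $\mathcal J'=e^B\mathcal Je^{-B}$ and $H'=H-dB$. The Poisson structure is unchanged. The operator
$$e^BD_{\nu^\xi}e^{-B}=D'_{\nu^\xi}=L_{\xi_M}+\kappa'_{\nu^\xi}$$
preserves $\Gamma(TM)$, so $\kappa'_{\nu^\xi}=0$. This says that $i_{\xi_M}H'=d\alpha'_{\nu^\xi}$, which implies $L_{\xi_M}H'=0$. It also shows that $L_{\xi_M}=D'_{\nu^\xi}$ commutes with $\mathcal J'$. Since $G$ is connected, (LT) holds. This proves Theorem 1(c).

## 5. Proof of Theorem 2

Let $\psi(x)$ be the point where $G\nu(x)$ meets $\mathfrak t^*_+$. The map $\psi$ is continuous, invariant and proper. Put $\Delta=\psi(M)=\nu(M)\cap\mathfrak t^*_+$.

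### 5.1 A local model

**Lemma 9.** *For each $x\in M$ there are a connected symplectic $G$-manifold $Y$ with moment map $\nu_Y$, a ball $N$ with trivial $G$-action, and an equivariant local diffeomorphism $j:Y\times N\to M$ whose image contains $x$, such that:*

*(i) $\nu(j(y,z))=\nu_Y(y)$;*

*(ii) each $j(Y\times\{z\})$ lies in a single leaf.*

*Proof.* Let $S$ be the leaf through $x$, let $K$ be the identity component of the stabilizer $G_x$, and let $F$ be the component of $M^K$ containing $x$.

*A transversal on which $\nu$ is constant.* For $\xi\in\mathfrak k$ we have $(d\nu^\xi)_x=0$. So the linearization of $\xi_M=\pi^\sharp d\nu^\xi$ at $x$ has image in $\operatorname{im}\pi_x^\sharp=T_xS$. Since $T_xM=(T_xM)^K\oplus\mathfrak k\cdot T_xM$, we obtain
$$T_xM=T_xF+T_xS.\tag{6}$$

Points $x'\in F$ near $x$ have isotropy algebra exactly $\mathfrak k$. By nondegeneracy, the image of $d\nu_{x'}$ is the annihilator $\mathfrak k^\circ$. Taking $K$-invariants gives $d\nu(T_{x'}F)=(\mathfrak k^\circ)^K$. So $\nu|_F$ has constant rank near $x$, and $L=F\cap\nu^{-1}(\nu(x))$ is a submanifold near $x$.

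On the symplectic manifold $S$ we likewise have $d\nu(T_xS)=\mathfrak k^\circ$, and hence $d\nu((T_xS)^K)=(\mathfrak k^\circ)^K$. Therefore $T_xF=T_xL+(T_xS)^K$. By (6), $L$ is transverse to $S$ at $x$. Choose a small embedded ball $N\subset L$, centred at $x$, with $T_xM=T_xN\oplus T_xS$.

*A family of leafwise tubes.* Let $W$ be a $K$-invariant complement to $T_x(Gx)$ in $T_xS$. Choose a $K$-equivariant linear map $W\to C_c^\infty(M)$, $w\mapsto h_w$, with $X_{h_w}(x)=w$. Let $\theta_w$ be the time-one map of $X_{h_w}$. Since $K$ fixes $N$ pointwise, the formula
$$\iota_z([g,w])=g\,\theta_w(z),\qquad z\in N,$$
defines an equivariant map from $G\times_KW$ into the leaf through $z$. Let $O=G/K$ be the zero section. The map $(y,z)\mapsto\iota_z(y)$ is a local diffeomorphism near $O\times\{x\}$.

Let $\omega_z$ be the pullback by $\iota_z$ of the symplectic form of the leaf. It is closed and invariant, with moment map $\nu\circ\iota_z$.

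The form $\omega_z$ depends smoothly on $z$, even though the dimension of the leaf may vary. To see this, note that
$$\frac d{ds}\Big|_{s=0}\theta_{w+sw'}(z)=X_k(\theta_wz),\qquad k=\int_0^1h_{w'}\circ\theta_{-tw}\,dt.$$
Together with $\xi_M=\pi^\sharp d\nu^\xi$, this expresses $d\iota_z$ locally as $\pi^\sharp$ applied to covectors that depend smoothly on all variables. The leaf form is given by $\omega(\pi^\sharp\eta,\pi^\sharp\eta')=\eta(\pi^\sharp\eta')$, so smoothness follows.

*Moser's argument.* The form $\omega_x$ is symplectic near $O$. The maps $\nu\circ\iota_z$ all agree on $O$, because $\nu$ is constant on $N$. By the moment map equation, the forms $\omega_z$ then all have the same pullback to the orbit $O$.

The radial homotopy operator gives invariant 1-forms $\beta_z$ with $d\beta_z=\omega_z-\omega_x$. They are smooth in $z$, they vanish at the points of $O$, and $\beta_x=0$. Shrink $N$ and apply Moser's argument to $\omega_x+t\,d\beta_z$. We obtain a connected invariant neighbourhood $Y$ of $O$ and equivariant open embeddings $\chi_z:Y\to G\times_KW$, smooth in $z$, with
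$$\chi_z|_O=\mathrm{id},\qquad\chi_x=\mathrm{id},\qquad\chi_z^*\omega_z=\omega_x.$$
The maps $\nu\circ\iota_z\circ\chi_z$ are moment maps for $(Y,\omega_x)$ that agree on $O$, so they are equal. After shrinking $Y$ and $N$, the map $j(y,z)=\iota_z(\chi_z(y))$ has all the required properties. ∎

Write $x=j(y_0,z_0)$. By (R4), we may take $Y$ to be an arbitrarily small invariant neighbourhood of $Gy_0$ on which $\psi_Y$ has connected fibres and is an open map to a fixed polyhedral cone $C_x$. We do so from now on.

On $j(Y\times N)$, the map $\psi$ is then open to $C_x$. Its fibres there are the connected sets $j(\psi_Y^{-1}(v)\times N)$. So (R5) applies to the induced map on $M/G$. It shows that $\Delta$ is closed, convex and locally polyhedral, and that $\psi:M\to\Delta$ is open with connected fibres.

### 5.2 Passing to a leaf

Fix any leaf $S$. The map $\psi|_S$ need not be proper, so (R5) does not apply to it. Instead we use the fact that one local model describes all nearby leaves at once.

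A *box* about $x$ is a set $U=j(Y_1\times N_1)$, where $Y_1\subset Y$ and $N_1\subset N$ are connected open neighbourhoods of $y_0$ and $z_0$ such that $j$ is injective on $Y_1\times N_1$. Boxes need not be invariant, and each point has arbitrarily small ones. A *plaque* of $U$ is a connected component of $S\cap U$ in the topology of $S$.

**Lemma 10.**

*(i) Every plaque of a box $U$ has image $\psi(U)$.*

*(ii) Two points of a plaque with the same value of $\psi$ lie in the same connected component of a fibre of $\psi|_S$.*

*(iii) The map $\psi|_S:S\to\Delta$ is open.*

*Proof.* (i) A plaque is a union of sets $j(Y_1\times\{z\})$. Each of these has image $\psi_Y(Y_1)=\psi(U)$.

(ii) Let $v$ be the common value. Join the two points by a smooth path $j(y(t),z(t))$ in the plaque, $0\le t\le1$. The path $j(y(0),z(t))$ also lies in $S$, and $\psi=v$ along it. Its endpoint and $j(y(1),z(1))$ both lie in $j(\psi_Y^{-1}(v)\times\{z(1)\})$, which is a connected subset of $S\cap\psi^{-1}(v)$.

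(iii) A neighbourhood in $S$ of a point $j(y,z)\in S$ contains $j(Y_2\times\{z\})$ for some open $Y_2\ni y$. The image of this set is $\psi(j(Y_2\times N))$, which is open in $\Delta$. ∎

Following an idea of Condevaux–Dazord–Molino [CDM], let $\tilde S$ be the set of connected components of fibres of $\psi|_S$, with the quotient topology. Write $[x]$ for the class of $x$, and $\tilde\psi:\tilde S\to\Delta$ for the induced map. This map is continuous, and it is open by Lemma 10(iii).

**Lemma 11.** *Every $a\in\Delta$ has a neighbourhood that is evenly covered by $\tilde\psi$, a priori possibly with no sheets.*

*Proof.* The fibre $\psi^{-1}(a)\subset M$ is compact. By a Lebesgue number argument, it is covered by finitely many boxes $U_1,\dots,U_k$, each meeting it, such that any two that intersect lie in a common box. Since $\psi:M\to\Delta$ is open and proper, $a$ has an open neighbourhood $V$ in $\Delta$ with
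$$V\subset\bigcap_i\psi(U_i),\qquad\psi^{-1}(V)\subset\bigcup_iU_i.$$

For $x\in S_V=S\cap\psi^{-1}(V)$, define $s_x:V\to\tilde S$ as follows. Choose $U_i\ni x$. Given $v\in V$, use Lemma 10(i) to choose $x'$ in the plaque of $U_i$ through $x$ with $\psi(x')=v$. Set $s_x(v)=[x']$.

This does not depend on the choices. Indeed, the plaques of $U_i$ and $U_{i'}$ through $x$ lie in one plaque of a common box, and Lemma 10(ii) applies to that plaque.

Points of $S_V$ in the same plaque of $U_i$ give the same map $s_x$. So $x\mapsto s_x$ is locally constant on $S_V$, and in particular it depends only on $[x]$. It follows that
$$s_x(\psi(x))=[x],\qquad [x']\in s_x(V)\ \Longrightarrow\ s_{x'}=s_x.$$
Thus the sets $s_x(V)$ partition $\tilde\psi^{-1}(V)$. Each is open, because its preimage in $S$ is the open set $\{x'\in S_V:s_{x'}=s_x\}$. The continuous open map $\tilde\psi$ sends each of them bijectively, hence homeomorphically, onto $V$. ∎

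Since $\Delta$ is connected and $S$ is nonempty, $\tilde\psi$ is a surjective covering map. The space $\tilde S$ is connected. The convex set $\Delta$ is simply connected and locally path connected. So $\tilde\psi$ is a homeomorphism. In other words, $S\cap\psi^{-1}(a)$ is nonempty and connected for every $a\in\Delta$.

Finally, for $a\in\Delta$,
$$(S\cap\nu^{-1}(a))/G_a\cong(S\cap\psi^{-1}(a))/G,$$
and the coadjoint stabilizer $G_a$ is connected. Hence $S\cap\nu^{-1}(a)$ is nonempty and connected. The same argument applies with $M$ in place of $S$. Equivariance gives both statements for all $a\in\nu(M)$. This proves Theorem 2. ∎

## 6. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Section 4 gives $c$, $\nu$ and part (c). By (R3), $\nu$ is nondegenerate, so Theorem 2 applies to it. The set $\Delta=\nu(M)\cap\mathfrak t_+^*$ is compact, convex and locally polyhedral, so it is a polytope.

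On a leaf $S$, the map $\mu$ differs from $\nu$ by the constant $c(S)\in\mathfrak z^*$. Translation by $\mathfrak z^*$ preserves $\mathfrak t_+^*$. Parts (a) and (b) now follow from Theorem 2.

If $(c',\Delta')$ also satisfies (a), then $\Delta+(c-c')(S)=\Delta'$ for every leaf $S$. A nonempty compact set is not invariant under a nonzero translation, so $c-c'$ is constant. If $\mu$ satisfies (LT), the whole argument applies with $c=0$ and $B=0$. ∎

**Proof of Corollary 3.** Put $d=\dim T$. A point that $\nu$ maps to a vertex of $\Delta$ minimizes $\nu^\xi$ for a nonempty open set of $\xi$, so it is fixed by $T$. Every leaf contains such a point over every vertex. Hence $\Delta$ is the convex hull of $\nu(S^T)$.

Since the action is effective, no $\nu^\xi$ with $\xi\ne0$ is constant on $M$. So $\Delta$ has nonempty interior. As $\nu(S)=\Delta$, Sard's theorem gives a point of $S$ where $\nu|_S$ is a submersion. The orbit of that point is a $d$-dimensional isotropic submanifold of $S$. Therefore $\dim S\ge2d$ for every leaf, which is the stated inequality.

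Now suppose that $d+\min_x\operatorname{type}_x\mathcal J=n$. Then every leaf has dimension exactly $2d$, so the leaves form a regular foliation. Let $F$ be the fibre of $\nu$ over a vertex. It is connected and consists of fixed points. By nondegeneracy, $\nu$ is locally constant on $M^T$. So $F$ is a component of $M^T$, and hence a compact submanifold.

Let $x\in F$, with leaf $S$. The torus acts faithfully on $T_xM$, and hence, by (6), on $T_xS$. A faithful symplectic representation of $T$ of dimension $2d$ has no nonzero fixed vector. Thus $T_xM=T_xF\oplus T_xS$. For every leaf $S$, the set $S\cap F$ is therefore discrete in $S$. By Theorem 1 it is nonempty and connected, so it is a single point.

Let $r:M\to F$ send each leaf to that point. Near a point of $F$, the map $r$ is the projection in a foliation chart. It is invariant under Hamiltonian flows, and compositions of such flows move any point into $F$. So $r$ is a smooth submersion, and it is a fibre bundle by Ehresmann's theorem. Each fibre is a compact connected symplectic $2d$-manifold with an effective Hamiltonian $T$-action and moment polytope $\Delta$. By Delzant's theorem [De], it is the symplectic toric manifold of $\Delta$.

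Finally, constant rank forces $\sigma=0$ in every Bailey chart. In charts centred on $F$, the functions $z_j$ therefore restrict to local coordinates on $F$. Their differentials span the $i$-eigenspace of $\mathcal J$ on $\ker\pi^\sharp\otimes\mathbb C$, which does not depend on the chart. So these coordinates form a holomorphic atlas on $F$. ∎
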